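\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\So}{\mathcal S}
\newcommand{\Po}{\mathcal P}
\newcommand{\K}{\mathcal K}
\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\hN}{\widehat{\mathcal N}}
\newcommand{\hS}{\widehat{\mathcal S}}
\newcommand{\sE}{\mathsf E}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sS}{\mathsf S}
\newcommand{\sB}{\mathsf B}
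\newcommand{\sX}{\mathsf X}
\newcommand{\vect}{\mathrm{Vec}}
\newcommand{\hV}{\widehat{\mathrm{Vec}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\Funct}{\mathfrak{Funct}}
\newcommand{\Cor}{\mathfrak{Cor}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\BrPic}{BrPic}
\DeclareMathOperator{\Comod}{Comod}
\DeclareMathOperator{\colim}{colim}

\begin{document}
\title[Morita duals of arbitrary tensor categories]{Tensor functors between Morita duals of arbitrary tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galindo and Plavnik classified the tensor functors between Morita duals of fusion categories by means of bimodule categories, and expected their classification to come from a biequivalence. We construct this biequivalence for all tensor categories over an algebraically closed field and all nonzero locally finite module categories, assuming neither semisimplicity, finiteness, exactness nor indecomposability. The monoidal functors that occur are characterized by a tameness condition. We show that this condition is automatic for finite tensor categories and that it cannot be omitted in general. The main tool is a Morita theorem, including a double centralizer theorem, for arbitrary tensor categories.
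\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.} We work over an algebraically closed field $k$ of any characteristic, with the terminology of \cite{EGNO}. An essentially small $k$-linear abelian category is \emph{locally finite} if its objects have finite length and its Hom spaces have finite dimension. A \emph{tensor category} is a locally finite rigid monoidal category with simple unit $\one$. A \emph{module category} or \emph{bimodule category} is a locally finite category with biexact actions. These categories may have infinitely many simple objects and no nonzero projective ones, as often happens for representations of an affine group scheme.

We write $\hM$ for the ind-completion of $\M$. The \emph{Morita dual} of a tensor category $\C$ with respect to a left module category $\M$ is the monoidal category
\[
\C^*_\M:=\End_\C(\hM)
\]
of cocontinuous (that is, colimit preserving) $\C$-module endofunctors of $\hM$. For finite $\C$ and $\M$ this is the ind-completion of the usual dual, which consists of the right exact module endofunctors of $\M$. For infinite categories the completion is needed, see Example \ref{ex:small}.

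Galindo and Plavnik \cite[Theorem 1.1]{GP} considered fusion categories in characteristic zero and indecomposable semisimple module categories. They proved that isomorphism classes of tensor functors $\D^*_\N\to\C^*_\M$ correspond to classes of $(\C,\D)$-bimodule categories $\So$ endowed with an equivalence $\So\bt_\D\N\simeq\M$. In \cite[Remark 1.2]{GP} they expressed the expectation that this correspondence is the truncation of a biequivalence.

\medbreak
{\bf 2.} Our purpose is to construct the biequivalence, and to do so for every tensor category and every nonzero module category.

\begin{definition}\label{def:tame}
A cocontinuous $k$-linear monoidal functor $F:\D^*_\N\to\C^*_\M$ is \emph{tame} if
\begin{itemize}
\item[(T1)] $F$ sends exact endofunctors of $\hN$ to exact endofunctors of $\hM$, and
\item[(T2)] $F$ sends objectwise monomorphisms to objectwise monomorphisms.
\end{itemize}
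\end{definition}

The name and the form of these conditions are modelled on those in Lurie's Tannaka duality theorem \cite{LuT}. Let $\Funct$ be the following 2-category. Its \textbf{objects} are the pairs $(\C,\M)$ formed by a tensor category and a nonzero left module category. Its \textbf{1-cells} $(\D,\N)\to(\C,\M)$ are the tame monoidal functors $\D^*_\N\to\C^*_\M$, and its \textbf{2-cells} are the monoidal natural isomorphisms.

The bicategory $\Cor$ has the same objects, and its cells are as follows.
\begin{itemize}
\item[(1)] A \textbf{1-cell} $(\C,\M)\to(\D,\N)$ is a $(\C,\D)$-bimodule category $\So$ together with a $\C$-module equivalence $\alpha:\hS\bt_\D\hN\to\hM$.
\item[(2)] A \textbf{2-cell} $(\So,\alpha)\Rightarrow(\So',\alpha')$ is represented by a bimodule equivalence $\phi:\So\to\So'$ and an isomorphism of $\C$-module functors $a:\alpha\to\alpha'\circ(\widehat\phi\bt_\D\hN)$. Two pairs $(\phi,a)$ and $(\phi',a')$ are identified if some bimodule isomorphism $\phi\to\phi'$ carries $a$ to $a'$.
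\item[(3)] The \textbf{composition} is given by the relative tensor product, with
\[
(\So,\alpha)\odot(\Po,\beta)=\bigl(\So\bt_\D\Po,\ \alpha\circ(\hS\bt_\D\beta)\bigr).
\]
\end{itemize}
Relative tensor products of locally finite categories need not be locally finite. Part of the next theorem is that, for composable 1-cells, $\hS\bt_\D\widehat\Po$ is nevertheless the ind-completion of a bimodule category $\So\bt_\D\Po$.

\begin{theorem}\label{thm:main}
There is a biequivalence $\K:\Cor^{\mathrm{op}}\to\Funct$ that is the identity on objects and is given on 1-cells by
\[
\K(\So,\alpha)(T)=\alpha\circ(\hS\bt_\D T)\circ\alpha^{-1},\qquad T\in\D^*_\N .
\]
In particular, a cocontinuous monoidal functor $\D^*_\N\to\C^*_\M$ comes from a bimodule category if and only if it is tame.
\end{theorem}

{\bf 3.} Theorem \ref{thm:main} rests on a Morita theorem. An action of $\D^*_\N$ on a Grothendieck category $\sM$ is called \emph{tame} if it is cocontinuous in each variable and the functor $\D^*_\N\to\End(\sM)$ satisfies (T1) and (T2).

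\begin{theorem}\label{thm:morita}
Let $\D$ be a tensor category and $\N$ a nonzero left $\D$-module category. Then
\[
\sS\mapsto\sS\bt_\D\hN,\qquad \sM\mapsto\Fun_{\D^*_\N}(\hN,\sM)
\]
are mutually inverse biequivalences between Grothendieck categories with a right $\hD$-action and Grothendieck categories with a tame left $\D^*_\N$-action. In particular, the canonical functor $\hD\to\End_{\D^*_\N}(\hN)$ is an equivalence.
\end{theorem}

For finite tensor categories and exact module categories, the Morita theorem and the double centralizer theorem are due to Etingof and Ostrik \cite[Theorems 3.27 and 3.31]{EO}, and this is the input used in \cite{GP}. D\'ecoppet and Stroi\'nski \cite[Theorem 2.31]{DS} recently extended Morita equivalence to non-exact module categories, still in the finite setting. For infinite categories, the closest result we know is the 1-affineness theorem of Stefanich \cite{St}, which builds on \cite{SAG}. For the classifying stack of an affine group scheme $G$ it amounts to the case $(\D,\N)=(\operatorname{Rep}G,\vect)$. Reconstruction of module categories over infinite tensor categories is studied in \cite{SZ}.

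In the finite case $\N$ is an invertible bimodule between $\D$ and its dual. This is false in general. Already for $\D=\vect$, the category $\hN$ is not dualizable unless $\N$ has enough projectives \cite{BCJ}. We replace invertibility by an \emph{approximation property}: the identity of $\hN$ can be built from exact functors ``of rank one'' by means of colimits and kernels. We also need relative tensor products over $\D$ to preserve Grothendieck categories and exact functors. This is known for absolute tensor products \cite{LRS,SAG} and over certain symmetric bases \cite{St}, and we adapt the Gabriel--Popescu method of those works.

\medbreak
{\bf 4.} Stefanich \cite{St} proved that tameness is superfluous in Lurie's theorem. It is therefore natural to ask whether Theorem \ref{thm:main} holds for all cocontinuous monoidal functors. The answer is yes for finite categories and no in general.

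\begin{theorem}\label{thm:tame}
\begin{itemize}
\item[(1)] Suppose that $\D$ has enough projectives and that $\hN$ is the category of right modules over an algebra in $\hD$. Then every cocontinuous monoidal functor $\D^*_\N\to\C^*_\M$ is tame.
\item[(2)] If $\operatorname{char}k=0$, there are a pair $(\D,\N)$ and a cocontinuous monoidal functor $\D^*_\N\to\vect^*_{\vect}$ that is not tame.
\end{itemize}
\end{theorem}

The functor in (2) violates (T2). We do not know whether (T2) implies (T1).

\begin{corollary}\label{cor:finite}
For finite tensor categories and nonzero finite module categories, the bimodule categories in $\Cor$ are finite, and the 1-cells of $\Funct$ are the ind-extensions of all right exact monoidal functors between the usual duals. For fusion categories and finite semisimple module categories, the bimodule categories are semisimple.
\end{corollary}

Thus Theorem \ref{thm:main} confirms the expectation of \cite[Remark 1.2]{GP}, and its truncation contains \cite[Theorem 1.1]{GP}. The finite case could also be deduced from the invertibility results of \cite{EO,DS}, which we do not use.

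\medbreak
{\bf 5.} Section \ref{sec:prelim} fixes conventions and constructs an injective central object. Section \ref{sec:tensor} deals with relative tensor products. Theorem \ref{thm:morita} is proved in Section \ref{sec:morita}. Section \ref{sec:main} contains the proof of Theorem \ref{thm:main} and an application to the Brauer--Picard group. In Section \ref{sec:tame} we prove Theorem \ref{thm:tame} and Corollary \ref{cor:finite}, and we examine the remaining hypotheses.

\section{Preliminaries}\label{sec:prelim}

All categories and functors are $k$-linear, and $\D$ is a tensor category. Our convention for duals is that $V^*\ot-$ is left adjoint, and ${}^*V\ot-$ right adjoint, to $V\ot-$. The right adjoint of a functor $p$ is written $p^R$.

\subsection{Presentable and Grothendieck modules}

Let $\sE$ be a locally presentable monoidal category whose product is cocontinuous in each variable. A \emph{presentable $\sE$-module} is a locally presentable category with an action that is cocontinuous in each variable. It is a \emph{Grothendieck module} if the underlying category is a Grothendieck category. Module functors between presentable modules are understood to be cocontinuous, and they form categories $\Fun_\sE(\sN,\sM)$. When $\sE=\hD$ we speak of $\D$-modules and write $\D$ in subscripts.

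We use the following standard facts, see \cite[Sections 4.4 and 4.8]{HA} and \cite{BJS,JFS}.
\begin{itemize}
\item[(F1)] The category $\Fun_\sE(\sN,\sM)$ is locally presentable, and its colimits are computed objectwise. Relative tensor products of presentable modules exist. They are universal for balanced bifunctors that are cocontinuous in each variable, and they form the composition of a Morita 3-category. If $\sN$ has commuting left actions of $\hD$ and $\sE$, then $-\bt_\D\sN$ is left biadjoint to $\Fun_\sE(\sN,-)$.
\item[(F2)] For an algebra $A$ in $\hD$, let $\sS_A$ and ${}_A\sN$ be the categories of $A$-modules in a right $\D$-module $\sS$ and in a left $\D$-module $\sN$. There are natural equivalences $\sS\bt_\D\hD_A\simeq\sS_A$ and ${}_A\hD\bt_\D\sN\simeq{}_A\sN$. The category $\End_\D(\hD_A)$ is the category ${}_A\hD_A$ of bimodules, with the product $\ot_A$ reversed.
\item[(F3)] By rigidity, the right adjoint of a $\D$-module functor commutes with the action of the objects of $\D$, compatibly with the unit and counit. If it is cocontinuous, it is therefore a $\D$-module functor.
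\end{itemize}

A \emph{localization} is a functor with a fully faithful right adjoint. The objects in the essential image of this adjoint are called \emph{local}. The exact localizations of a Grothendieck category are its quotients by localizing subcategories $\mathcal T$. Such a quotient is a Grothendieck category, and $Y$ is local if and only if $\Hom(T,Y)=\Ext^1(T,Y)=0$ for all $T\in\mathcal T$, see \cite{Gab}.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(1)] The action of $\hD$ on a Grothendieck module is exact in each variable.
\item[(2)] If $I\in\hD$ is injective, then $W\ot I$ is injective for every $W\in\hD$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Consider a left module. For $V\in\D$ the functor $V\ot-$ has both adjoints, so it is exact. The formula $\Hom(x,V\ot n)=\Hom(V^*\ot x,n)$ and the right exactness of the action show that $-\ot n$ is left exact on $\D$. Objects and short exact sequences of $\hD$ are filtered unions of those of $\D$, and filtered colimits are exact.

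(2) For $W\in\D$ the functor $\Hom(-,W\ot I)=\Hom(W^*\ot-,I)$ is exact. In the locally noetherian category $\hD$, filtered colimits of injectives are injective.
\end{proof}

\subsection{Locally finite categories}\label{ss:lf}

A locally finite category $\N$ is equivalent to the category of finite dimensional comodules over a coalgebra $C$ \cite[Theorem 1.9.15]{EGNO}, and then $\hN$ is the category $\Comod(C)$ of all comodules. Conversely, a Grothendieck module or bimodule over tensor categories whose underlying category is $\Comod(C)$ is the ind-completion of a module or bimodule category. Indeed, a dualizable object acts by a functor with a cocontinuous right adjoint, so it preserves compact objects, that is, finite dimensional comodules.

For locally finite $\N_1$ and $\N_2$, the category $\hN_1\bt\hN_2$ is the ind-completion of the Deligne product \cite{LF}. By a theorem of Deligne \cite[Proposition 1.11.2]{EGNO}, a biexact bifunctor $\N_1\times\N_2\to\N_3$ between locally finite categories induces an exact functor on the Deligne product. Hence it induces an exact functor $\hN_1\bt\hN_2\to\hN_3$.

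\subsection{An injective object with a half-braiding}

\begin{lemma}\label{lem:central}
There is a morphism $\one\to Z$ in the Drinfeld center of $\hD$ that is a monomorphism in $\hD$, with $Z$ injective in $\hD$.
\end{lemma}

\begin{proof}
A half-braiding with the objects of $\D$ extends uniquely to $\hD$. By duality, a half-braiding on $X$ is therefore the same as an algebra structure on $X$ for the central monad
\[
L(X)=\int^{V\in\D}V^*\ot X\ot V,
\]
see \cite{DaS,BV}. The functor $L$ is cocontinuous. So the forgetful functor from $L$-algebras has a right adjoint, whose underlying functor is $L^R$. Embed $\one$ in an injective object $I$ and put $Z=L^R(I)$. The embedding corresponds to a nonzero central morphism $\one\to Z$, which is a monomorphism because $\one$ is simple.

Since $\Hom(-,Z)=\Hom(L(-),I)$, it remains to see that $L$ is exact. It is the composite of the exact functor $X\mapsto(\int^VV^*\bt V)\bt X$ with the functor $\hD\bt\hD\bt\hD\to\hD$ given by $U\bt V\bt X\mapsto U\ot X\ot V$. The latter is exact by Deligne's theorem.
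\end{proof}

\section{Tensor products of Grothendieck modules}\label{sec:tensor}

We recall the Gabriel--Popescu theorem with several generators \cite[Theorem 2.1]{Kuhn}. If $\mathfrak a$ is a small full subcategory that generates a Grothendieck category $\sN$, then the cocontinuous extension $\operatorname{Mod}(\mathfrak a)\to\sN$ of the inclusion to linear presheaves is an exact localization.

\begin{lemma}\label{lem:GP}
For every Grothendieck left $\D$-module $\sN$ there are an algebra $A$ in $\hD$ and a module functor $q:\hD_A\to\sN$ that is an exact localization. The same holds for right modules, with left $A$-modules.
\end{lemma}

\begin{proof}
Let $G$ be a generator of $\sN$ and let $A$ be its internal endomorphism algebra, so that $\Hom(W,A)=\Hom(W\ot G,G)$. Put $q=-\ot_AG$. For $V,V'\in\D$, the functor $q$ induces the bijection
\[
\Hom_A(V\ot A,V'\ot A)=\Hom(V'^*\ot V,A)=\Hom(V\ot G,V'\ot G).
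\]
The objects $V\ot A$ generate the Grothendieck category $\hD_A$, and the objects $V\ot G$ generate $\sN$. Let $\mathfrak a$ be the category that either family spans, and let $e:\operatorname{Mod}(\mathfrak a)\to\hD_A$ be the cocontinuous extension. Both $e$ and $qe$ are exact localizations. As $e^R$ and $e^Rq^R$ are fully faithful, so is $q^R$. Finally, $q\cong(qe)e^R$ is left exact.
\end{proof}

\begin{proposition}\label{prop:tensor}
Let $\sS$ be a Grothendieck right $\D$-module, and let $\sN,\sN'$ be Grothendieck left $\D$-modules.
\begin{itemize}
\item[(1)] $\sS\bt_\D\sN$ is a Grothendieck category.
\item[(2)] If $T\in\Fun_\D(\sN,\sN')$ is exact, then so is $\sS\bt_\D T$.
\item[(3)] If $0\to T\to T'\to T''$ is an objectwise exact sequence in $\Fun_\D(\sN,\sN')$, then so is its image under $\sS\bt_\D-$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $p:{}_B\hD\to\sS$ and $q:\hD_A\to\sN$ as in Lemma \ref{lem:GP}, and consider the Grothendieck category $\sB={}_B\hD_A={}_B\hD\bt_\D\hD_A$. A cocontinuous functor out of $\sS\bt_\D\sN$ is the same as a balanced bifunctor on ${}_B\hD\times\hD_A$, cocontinuous in each variable, that inverts in the first variable the morphisms inverted by $p$ and in the second those inverted by $q$. It follows that
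\[
p\bt\id:\sB\to\sS_A,\qquad \id\bt q:\sB\to{}_B\sN,\qquad p\bt q:\sB\to\sS\bt_\D\sN
\]
are localizations, and that an object is local for the third if and only if it is local for the first two. The first two are exact, because on underlying objects they are $p$ and $q$. Let $\mathcal T_1$ and $\mathcal T_2$ be their kernels, and let $\mathcal T$ be the localizing subcategory generated by both.

Let $0\to Y\to J^0\to J^1$ be the beginning of a minimal injective resolution in $\sB$. Then $Y$ is local for a localizing subcategory if and only if there is no nonzero morphism from an object of that subcategory to $J=J^0\oplus J^1$. Since $J$ is injective, the objects $X$ with $\Hom(X,J)=0$ form a localizing subcategory. Hence $Y$ is local for $\mathcal T_1$ and $\mathcal T_2$ if and only if it is local for $\mathcal T$. So $p\bt q$ is the quotient functor $\sB\to\sB/\mathcal T$. This proves (1).

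It also shows that the localization
\[
p_\sN:=p\bt_\D\sN:{}_B\sN\to\sS\bt_\D\sN
\]
is exact, since $p_\sN\cong(p\bt q)(\id\bt q)^R$. Let ${}_BT$ be the functor induced by $T$ on $B$-modules. We have $(\sS\bt_\D T)\circ p_\sN\cong p_{\sN'}\circ{}_BT$, and therefore
\begin{equation}\label{eq:formula}
\sS\bt_\D T\cong p_{\sN'}\circ{}_BT\circ p_\sN^R ,
\end{equation}
naturally in $T$. As $p_{\sN'}$ is exact and $p_\sN^R$ is left exact, (2) and (3) follow.
\end{proof}

Applying (2) to $-\ot n:\hD\to\sN$, we see that $-\bt n:\sS\to\sS\bt_\D\sN$ is exact for every $n\in\sN$. The next result will keep the correspondences within the class of locally finite categories.

\begin{proposition}\label{prop:lf}
Let $\sS$ be a Grothendieck right $\D$-module and $\N$ a nonzero left $\D$-module category. If $\sS\bt_\D\hN$ is the ind-completion of a locally finite category, then so is $\sS$.
\end{proposition}

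\begin{proof}
Write $\hN=\Comod(C)$, with forgetful functor $\omega$. Fix a nonzero $n\in\N$ and consider the exact functor $\ell=-\bt n:\sS\to\sS\bt_\D\hN$. We first show that $\ell$ is faithful and that $\ell^R$ preserves direct sums.

Let $\xi:\hN\to\hV$ be left exact and preserve filtered colimits. Since $\hD$ is the category of left exact functors $\D^{\mathrm{op}}\to\hV$, the formula
\[
\Hom(V,\tilde\xi(x))=\xi({}^*V\ot x),\qquad V\in\D,
\]
defines a functor $\tilde\xi:\hN\to\hD$. It is left exact and preserves filtered colimits. The isomorphisms ${}^*(U^*\ot V)\cong{}^*V\ot U$ make it commute with the action of $\D$, hence of $\hD$, naturally in $\xi$. If $\xi$ is exact, then $\tilde\xi$ is an exact module functor.

The object $W=\tilde\omega(n)$ contains $\one$, because $\Hom(\one,W)=\omega(n)\ne0$. By Lemma \ref{lem:basic}, the identity of $\sS$ embeds in $-\ot W\cong(\sS\bt_\D\tilde\omega)\circ\ell$. So $\ell$ is faithful.

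Next apply $\xi\mapsto\tilde\xi$ to the exact sequence
\[
0\to\Hom_C(n,-)\to\Hom_k(n,-)\to\Hom_k(n,-\ot_kC).
\]
We get an objectwise exact sequence $0\to r\to\lambda_0\to\lambda_1$, compatible with the action. Here $r$ is the right adjoint of $-\ot n:\hD\to\hN$ with its canonical constraint, and $\lambda_0,\lambda_1$ are exact module functors. Take $p:{}_B\hD\to\sS$ as before. Passing to right adjoints in $\ell\circ p\cong p_{\hN}\circ{}_B(-\ot n)$ gives $p^R\circ\ell^R\cong{}_Br\circ p_{\hN}^R$. By the exactness of $p$ and \eqref{eq:formula},
\[
\ell^R\cong p\circ{}_Br\circ p_{\hN}^R\cong\ker\bigl(\sS\bt_\D\lambda_0\to\sS\bt_\D\lambda_1\bigr).
\]
Hence $\ell^R$ preserves direct sums.

By hypothesis $\sS\bt_\D\hN$ is a category of comodules. Composing $\ell$ with its forgetful functor gives an exact faithful functor $\sS\to\hV$ with a right adjoint that preserves direct sums. This functor is comonadic by Beck's theorem. A linear comonad on $\hV$ that preserves direct sums has the form $-\ot_kC'$ for a coalgebra $C'$. Thus $\sS\simeq\Comod(C')$.
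\end{proof}

\section{Morita equivalence for arbitrary tensor categories}\label{sec:morita}

In this section $\sN$ is a nonzero Grothendieck left $\D$-module and $\sE=\End_\D(\sN)$. We write $T\cdot m$ for the action of $\sE$ on a module. A \emph{tame module} is a Grothendieck $\sE$-module whose action satisfies (T1) and (T2). The module $\sN$ is tame. More generally, $\sS\bt_\D\sN$ is tame for every Grothendieck right $\D$-module $\sS$, by Proposition \ref{prop:tensor}.

Suppose that $0\to T\to T'\to T''$ is objectwise exact in $\sE$ and that $m$ is an object of a tame module. Then $0\to T\cdot m\to T'\cdot m\to T''\cdot m$ is exact. This follows from cocontinuity and from (T2) applied to $T\to T'$ and $T'/T\to T''$.

\subsection{The approximation property}

For an \emph{exact} module functor $\lambda:\sN\to\hD$ and an object $n\in\sN$, put
\[
\theta_{\lambda,n}=\lambda(-)\ot n\in\sE .
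\]
We call these endofunctors \emph{elementary}. They are exact by Lemma \ref{lem:basic}. The module constraints of the functors $T\in\sE$ give isomorphisms
\begin{equation}\label{eq:ideal}
T\circ\theta_{\lambda,n}\cong\theta_{\lambda,T(n)},
\end{equation}
which make $n\mapsto\theta_{\lambda,n}$ an $\sE$-module functor $\sN\to\sE$.

\begin{definition}
A strictly full subcategory $\mathcal X\subset\sE$ is \emph{closed} if it is closed under colimits and contains $T$ whenever $0\to T\to T'\to T''$ is an objectwise exact sequence in $\sE$ with $T',T''\in\mathcal X$. The module $\sN$ has the \emph{approximation property} if $\id_\sN$ belongs to every closed subcategory that contains the elementary endofunctors.
\end{definition}

The term is borrowed from the theory of Banach spaces.

\begin{proposition}\label{prop:AP}
The following modules have the approximation property:
\begin{itemize}
\item[(1)] $\hD_A$, for any nonzero algebra $A$ in $\hD$;
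\item[(2)] $\hN$, for any nonzero $\D$-module category $\N$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Let $\lambda$ be the forgetful functor. The presentation $x\ot A\ot A\to x\ot A\to x\to0$ exhibits the identity as the cokernel of a morphism $\theta_{\lambda,A\ot A}\to\theta_{\lambda,A}$.

(2) Let $\hD$ act on the first factor of $\hD\bt\hN$. The action $\mu:\hD\bt\hN\to\hN$ is a module functor, and it is exact by Deligne's theorem. Identify $\hD\bt\hN$ with the category of left exact functors $\D^{\mathrm{op}}\to\hN$, in such a way that evaluation at $V$ is right adjoint to $V\bt-$. Then $\mu^R(x)$ is the functor $V\mapsto{}^*V\ot x$. This formula shows that $\mu^R$ is faithful and cocontinuous. Being a right adjoint, it is then exact, and it is a module functor by (F3). So $P=\mu\mu^R$ is an exact comonad in $\sE$. The sequence
\begin{equation}\label{eq:bar}
P\circ P\to P\to\id\to0
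\end{equation}
is exact, where the first arrow is the difference of the two counits. Indeed, it becomes split exact after applying the exact faithful functor $\mu^R$.

Write $\hN=\Comod(C)$, with forgetful functor $\omega$. The coaction gives an objectwise exact sequence of cocontinuous linear endofunctors
\[
0\to\id\to\omega(-)\ot_kC\to\omega(-)\ot_kC_2,
\]
where $C_2$ is the cofree comodule $C\ot_kC$. Apply $\hD\bt-$ to it, and compose with $\mu$ on the left and with $\mu^R$ on the right. By Proposition \ref{prop:tensor} over $\vect$ and the exactness of $\mu$, we obtain an objectwise exact sequence
\[
0\to P\to\theta_{\lambda,C}\to\theta_{\lambda,C_2}
\]
in $\sE$, where $\lambda=(\hD\bt\omega)\circ\mu^R$ is an exact module functor. Composing on the right with $P$ gives an objectwise exact sequence $0\to P\circ P\to\theta_{\lambda P,C}\to\theta_{\lambda P,C_2}$. A closed subcategory containing the elementary endofunctors therefore contains $P$ and $P\circ P$. By \eqref{eq:bar} it contains the identity.
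\end{proof}

For the rest of the section we assume that $\sN$ has the approximation property. Part (3) of the next lemma adapts the splitting argument used in \cite{EO} for functors out of exact module categories.

\begin{lemma}\label{lem:detect}
Let $\sM$ be a tame module.
\begin{itemize}
\item[(1)] If $m\in\sM$ and $\theta\cdot m=0$ for all elementary $\theta$, then $m=0$.
\item[(2)] There are an exact module functor $\lambda:\sN\to\hD$, an object $a\in\sN$ and a monomorphism $\one\to W:=\lambda(a)$.
\item[(3)] Every $\sE$-module functor $G:\sN\to\sM$ is exact.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The functors $T$ with $T\cdot m=0$ form a closed subcategory.

(2) By (1) for $\sM=\sN$, there are an exact $\lambda$ and an object $x$ with $\lambda(x)\ne0$. A nonzero morphism $V\to\lambda(x)$ with $V\in\D$ gives a nonzero morphism $\one\to{}^*V\ot\lambda(x)\cong\lambda({}^*V\ot x)$. It is a monomorphism since $\one$ is simple.

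(3) Let $i$ be a monomorphism in $\sN$, put $m=\ker G(i)$, and let $\theta=\theta_{\lambda,n}$ be elementary. Embed $\one$ in an injective $I\in\hD$ and put $\theta'=\theta_{\lambda,I\ot n}$. The monomorphism $\lambda(i)\ot I$ has injective source, so it splits. Hence $\theta'(i)$ is a split monomorphism, and so is $\theta'\cdot G(i)\cong G(\theta'(i))$. By (T1), $\theta'\cdot m=0$. The morphism $\theta\to\theta'$ is an objectwise monomorphism, so $\theta\cdot m=0$ by (T2). Now (1) gives $m=0$. Thus the right exact functor $G$ preserves monomorphisms.
\end{proof}

\subsection{The inverse construction}

For a tame module $\sM$ put $\Psi(\sM)=\Fun_\sE(\sN,\sM)$. This is a presentable right $\D$-module, with $(G\ot W)(n)=G(W\ot n)$.

\begin{proposition}\label{prop:psi}
Kernels in $\Psi(\sM)$ are computed objectwise, and $\Psi(\sM)$ is a Grothendieck category.
\end{proposition}

\begin{proof}
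Let $G\to G'$ be a morphism in $\Psi(\sM)$, with objectwise kernel $K$ and cokernel $Q$. The functors $G$, $G'$ and $Q$ lie in $\Psi(\sM)$, so they are exact. By the snake lemma the objectwise image is exact, and then so is $K$. Since $K$ preserves direct sums, it is cocontinuous.

The module constraint of $G$ induces morphisms
\[
c_{T,n}:T\cdot K(n)\to K(Tn),
\]
natural in $T\in\sE$ and $n\in\sN$, with $c_{TT',n}=c_{T,T'n}\circ(T\cdot c_{T',n})$. We have to prove that they are invertible. For exact $T$ this follows from (T1).

Let $T$ be arbitrary. Take $\lambda,a,W$ from Lemma \ref{lem:detect}(2) and $\one\to Z$ from Lemma \ref{lem:central}. For $\theta=\theta_{\lambda,n}$, both $\theta$ and $T\theta$ are exact by \eqref{eq:ideal}. So $c_{T,\theta(x)}$ is invertible for all $x$. For $x=Z\ot a$ we have $\theta(x)\cong Z\ot W\ot n$, and $Z\to Z\ot W$ splits because $Z$ is injective. Hence $c_{T,Z\ot n}$ is invertible.

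Put $\bar n=(Z/\one)\ot n$ and consider the commutative diagram
\[
\begin{array}{ccccccccc}
0&\to&T\cdot K(n)&\xrightarrow{\ j\ }&T\cdot K(Z\ot n)&\to&T\cdot K(\bar n)&\to&0\\[2pt]
&&\big\downarrow{\scriptstyle c_{T,n}}&&\big\downarrow{\scriptstyle\cong}&&\big\downarrow{\scriptstyle c_{T,\bar n}}\\[2pt]
0&\to&K(Tn)&\longrightarrow&K(T(Z\ot n))&\to&K(T\bar n)&\to&0.
\end{array}
\]
The bottom row is exact, since $K$ is exact and $T(-\ot n)\cong-\ot Tn$ is exact on $\hD$. The top row is right exact, and we claim that $j$ is a monomorphism. As $\one\to Z$ is central, $\zeta=Z\ot-$ is an exact functor in $\sE$ and $\id\to\zeta$ is a morphism in $\sE$. The induced morphism $T\to T\zeta$ is an objectwise monomorphism, because $T\zeta(x)\cong Z\ot Tx$. The isomorphism $T\cdot c_{\zeta,n}$ identifies $j$ with $T\cdot K(n)\to(T\zeta)\cdot K(n)$. So the claim follows from (T2).

Consequently $c_{T,n}$ is a monomorphism for every $n$, and in particular so is $c_{T,\bar n}$. The snake lemma gives $\operatorname{coker}c_{T,n}\cong\ker c_{T,\bar n}=0$. Thus $K$ is an $\sE$-module functor, and it is the kernel of $G\to G'$ in $\Psi(\sM)$.

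The evaluation functors $\Psi(\sM)\to\sM$ now preserve kernels and colimits, and they jointly reflect isomorphisms. Hence $\Psi(\sM)$ is abelian with exact filtered colimits. It has a generator because it is locally presentable.
\end{proof}

\subsection{The unit and the counit}

\begin{proposition}\label{prop:unit}
For every Grothendieck right $\D$-module $\sS$, the unit
\[
\eta:\sS\to\Psi(\sS\bt_\D\sN),\qquad X\mapsto X\bt-,
\]
is an equivalence.
\end{proposition}

\begin{proof}
The functor $\eta$ is exact, by Proposition \ref{prop:psi} and the exactness of the functors $-\bt n$. Take $\lambda,a,W$ from Lemma \ref{lem:detect}(2), and define a functor in the opposite direction by $g(G)=(\sS\bt_\D\lambda)(G(a))$. Then $g\eta(X)\cong X\ot W$. Moreover, the isomorphisms
\[
g(G)\bt n\cong\theta_{\lambda,n}\cdot G(a)\cong G(\theta_{\lambda,n}(a))=G(W\ot n)
\]
are $\sE$-linear in $n$, by \eqref{eq:ideal} and the coherence of the constraint of $G$. They define a natural isomorphism $\eta g(G)\cong G\ot W$. For $G=\eta(X)$ it is the balancing $(X\ot W)\bt n\cong X\bt(W\ot n)$, that is, the module constraint of $\eta$. With these identifications,
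\begin{equation}\label{eq:unit}
\eta(g(h))=h\ot W\qquad\text{for every }h:\eta(X)\to\eta(Y).
\end{equation}

The identity of $\sS$ embeds in $g\eta$, so $\eta$ is faithful. Given $h:\eta(X)\to\eta(Y)$, consider the composite
\[
X\to X\ot W\xrightarrow{g(h)}Y\ot W\to Y\ot(W/\one).
\]
By \eqref{eq:unit}, $\eta$ sends it to zero, so it is zero. Hence $g(h)$ restricts to a morphism $h_0:X\to Y$. The morphisms $\eta(h_0)$ and $h$ agree after composition with the monomorphism $\eta(Y)\to\eta(Y)\ot W$. So $\eta$ is full.

Finally, every $G$ is the kernel of the composite $G\ot W\to G\ot(W/\one)\to G\ot(W/\one)\ot W$. The source and the target of this morphism lie in the essential image of $\eta$. Since $\eta$ is exact and fully faithful, so does $G$.
\end{proof}

\begin{proposition}\label{prop:counit}
For every tame module $\sM$, the counit
\[
\varepsilon:\sM':=\Psi(\sM)\bt_\D\sN\to\sM,\qquad G\bt n\mapsto G(n),
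\]
is an equivalence.
\end{proposition}

\begin{proof}
The module $\sM'$ is tame, by Propositions \ref{prop:psi} and \ref{prop:tensor}. For an elementary $\theta=\theta_{\lambda,n}$ define
\begin{align*}
u_\lambda&:\sM\to\Psi(\sM),& u_\lambda(m)&=(x\mapsto\theta_{\lambda,x}\cdot m),\\
g_\theta&:\sM\to\sM',& g_\theta(m)&=u_\lambda(m)\bt n .
\end{align*}
Both functors are cocontinuous. By (T1) and Proposition \ref{prop:psi}, $u_\lambda$ is exact, and hence so is $g_\theta$. Clearly $\varepsilon g_\theta(m)\cong\theta\cdot m$.

The constraint $\theta_{\lambda,x}\cdot G(y)\cong G(\lambda(y)\ot x)$ gives an isomorphism $u_\lambda(G(y))\cong G\ot\lambda(y)$ in $\Psi(\sM)$. It is natural in $(G,y)$, and it is $\D$-balanced because $\lambda$ is a module functor. Therefore $u_\lambda\varepsilon\cong\Psi(\sM)\bt_\D\lambda$, and
\begin{equation}\label{eq:counit1}
g_\theta\varepsilon(X)\cong\theta\cdot X\qquad\text{naturally in }X\in\sM'.
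\end{equation}
The image of \eqref{eq:counit1} under $\varepsilon$ is the module constraint $\theta\cdot\varepsilon(X)\cong\varepsilon(\theta\cdot X)$. It suffices to check this for $X=G\bt y$, where both are the constraint $\theta\cdot G(y)\cong G(\theta(y))$. With these identifications,
\begin{equation}\label{eq:counit2}
\varepsilon(g_\theta(h))=\theta\cdot h\qquad\text{for every }h:\varepsilon(X)\to\varepsilon(Y).
\end{equation}

\emph{$\varepsilon$ is exact and faithful.} Let $i$ be a monomorphism in $\sM'$ and put $m=\ker\varepsilon(i)$. Then $g_\theta(m)\cong\ker(\theta\cdot i)=0$, so $\theta\cdot m=0$ for all elementary $\theta$. By Lemma \ref{lem:detect}(1), $m=0$. Thus $\varepsilon$ is exact. If $\varepsilon(X)=0$, then $\theta\cdot X=0$ for all elementary $\theta$ by \eqref{eq:counit1}, so $X=0$. Thus $\varepsilon$ is faithful.

\emph{$\varepsilon$ is full.} Fix $h:\varepsilon(X)\to\varepsilon(Y)$. Let $\mathcal X$ consist of the $T\in\sE$ such that $T\cdot h=\varepsilon(h_T)$ for some $h_T:T\cdot X\to T\cdot Y$. By faithfulness, $h_T$ is unique and natural in $T\in\mathcal X$. The actions on $\sM$ and $\sM'$ take colimits and objectwise kernels in $\sE$ to colimits and kernels, and $\varepsilon$ preserves both. So the morphisms $h_T$ pass to these colimits and kernels, and $\mathcal X$ is closed. It contains the elementary endofunctors by \eqref{eq:counit2}. Hence it contains the identity.

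\emph{$\varepsilon$ is essentially surjective.} By the previous steps, the essential image of $\varepsilon$ is closed under colimits and kernels. So for $m\in\sM$, the functors $T$ such that $T\cdot m$ lies in this image form a closed subcategory. It contains each elementary $\theta$, as $\theta\cdot m\cong\varepsilon g_\theta(m)$. Hence it contains the identity.
\end{proof}

The biadjunction of (F1) restricts to Grothendieck $\D$-modules and tame $\sE$-modules, by Propositions \ref{prop:tensor} and \ref{prop:psi}. Its unit and counit are equivalences, by Propositions \ref{prop:unit} and \ref{prop:counit}. We have proved the following.

\begin{theorem}\label{thm:general}
Let $\sN$ be a nonzero Grothendieck $\D$-module with the approximation property. Then $-\bt_\D\sN$ and $\Psi$ are mutually inverse biequivalences between Grothendieck right $\D$-modules and tame $\End_\D(\sN)$-modules.\qed
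\end{theorem}

Together with Proposition \ref{prop:AP}(2), this proves Theorem \ref{thm:morita}. The last assertion of that theorem is Proposition \ref{prop:unit} for $\sS=\hD$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We check first that $\Cor$ is a bicategory. Then we construct $\K$ and show that it is an equivalence on each category of 1-cells.

\begin{lemma}
The composition $\odot$ is well defined and makes $\Cor$ a bicategory.
\end{lemma}

\begin{proof}
Let $(\So,\alpha):(\C,\M)\to(\D,\N)$ and $(\Po,\beta):(\D,\N)\to(\D',\N')$ be 1-cells. The bimodule $\hS\bt_\D\widehat\Po$ is a Grothendieck category by Proposition \ref{prop:tensor}, and its product with $\widehat{\N'}$ over $\D'$ is equivalent to $\hM$. By Proposition \ref{prop:lf} and Subsection \ref{ss:lf}, it is the ind-completion of a bimodule category. Equivalences between ind-completions preserve compact objects, so the associators and unitors of the relative tensor product define 2-cells. In the Morita 3-category they satisfy the pentagon and triangle axioms up to coherent isomorphisms. Hence these axioms hold for the classes that form the 2-cells of $\Cor$.
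\end{proof}

Fix $(\C,\M)$ and $(\D,\N)$, and put $\sE=\D^*_\N$. A cocontinuous monoidal functor $F:\sE\to\C^*_\M$ is the same as an action of $\sE$ on $\hM$ that commutes with $\C$. We write $\hM^F$ for this module. It is tame if and only if $F$ is.

Let $\sX$ be a presentable category with commuting left actions of $\widehat\C$ and $\sE$, and let $\alpha:\sX\to\hM$ be a $\C$-module equivalence. A \emph{transport} along $\alpha$ is a functor $F$ as above together with an $\sE$-linear structure on the $\C$-module functor $\alpha:\sX\to\hM^F$. An adjoint inverse of $\alpha$ provides a transport, with $F(T)=\alpha\circ(T\cdot-)\circ\alpha^{-1}$.

\begin{lemma}\label{lem:transport}
Let $F$ and $F'$ be transports along $\alpha:\sX\to\hM$ and $\alpha':\sX'\to\hM$. Monoidal isomorphisms $F\to F'$ are in bijection with isomorphism classes of pairs $(g,a)$, where $g:\sX\to\sX'$ is an equivalence compatible with the commuting actions and $a:\alpha\to\alpha'g$ is an isomorphism of $\C$-module functors. The bijection respects composition. In particular, a transport is unique up to a unique monoidal isomorphism compatible with the $\sE$-linear structures on $\alpha$.
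\end{lemma}

\begin{proof}
Using $\alpha$ and $\alpha'$, we may assume that $\sX=\hM^F$, $\sX'=\hM^{F'}$ and $\alpha=\alpha'=\id$. By means of $a$, each pair $(g,a)$ is isomorphic to exactly one pair in which the $\C$-module functor underlying $g$ and the isomorphism $a$ are identities. What remains is an $\sE$-linear structure on $\id:\hM^F\to\hM^{F'}$. This is a natural family of isomorphisms of $\C$-module functors $F(T)\to F'(T)$, and its coherence axioms say that the family is monoidal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a 1-cell $(\So,\alpha)$, let $\K(\So,\alpha)$ be the transport along $\alpha$ of the action of $\sE$ on $\hS\bt_\D\hN$. It is tame by Proposition \ref{prop:tensor}. To a 2-cell $(\phi,a)$ we assign the monoidal isomorphism that corresponds to $(\widehat\phi\bt_\D\hN,a)$ under Lemma \ref{lem:transport}.

For composable 1-cells, the linear structures on $\beta$ and $\alpha$ exhibit $\K(\So,\alpha)\circ\K(\Po,\beta)$ as a transport along $\alpha\circ(\hS\bt_\D\beta)$. Likewise, the identity functor is a transport for the identity 1-cell. The uniqueness of transports provides the composition and unit constraints of $\K$. The associators, the unitors and the horizontal composites of 2-cells are all linear for the action of the dual on the last tensor factor. So in each naturality or coherence axiom for $\K$, both sides correspond under Lemma \ref{lem:transport} to the same pair $(g,a)$. Thus $\K$ is a pseudofunctor.

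The unit and counit of Theorem \ref{thm:morita} are compatible with any additional commuting action of $\C$. Hence $-\bt_\D\hN$ is also a biequivalence from Grothendieck $(\C,\D)$-bimodules to tame $\sE$-modules with a commuting $\C$-action. In particular, $\phi\mapsto\widehat\phi\bt_\D\hN$ is an equivalence from the groupoid of bimodule equivalences $\So\to\So'$ to the groupoid of the equivalences $g$ in Lemma \ref{lem:transport}. By that lemma, $\K$ is bijective on the 2-cells between any two 1-cells.

Finally, let $F$ be tame. Then $\Psi(\hM^F)$ is a Grothendieck $(\C,\D)$-bimodule, and $\varepsilon:\Psi(\hM^F)\bt_\D\hN\to\hM^F$ is an equivalence compatible with $\C$ and $\sE$. By Proposition \ref{prop:lf}, $\Psi(\hM^F)\simeq\hS$ for a bimodule category $\So$. As $F$ is a transport along $\varepsilon$, we get $F\cong\K(\So,\varepsilon)$. So $\K$ is the identity on objects and an equivalence on each category of 1-cells.
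\end{proof}

\subsection{An application to the Brauer--Picard group}

Let $\BrPic(\C)$ be the group of invertible elements in the monoid of equivalence classes of Grothendieck $\C$-bimodules. Let $\Aut_\ot(\C^*_\M)$ be the group of isomorphism classes of autoequivalences of $(\C,\M)$ in $\Funct$. We write $\Aut_\C(\M)$ and $\Inv(\mathcal Z(\C))$ for the groups of classes of module autoequivalences of $\M$ and of invertible objects of the Drinfeld center. The Rosenberg--Zelinsky sequence of \cite[Theorem 1.3]{GP} extends as follows.

\begin{corollary}
For every tensor category $\C$ and every nonzero module category $\M$ there is an exact sequence
\[
\Inv(\mathcal Z(\C))\to\Aut_\C(\M)\to\Aut_\ot(\C^*_\M)\to\operatorname{Stab}_{\BrPic(\C)}(\hM)\to1 .
\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, $\Aut_\ot(\C^*_\M)$ is the group of classes of invertible pairs $(\So,\alpha)$ under $\odot$. The map to the stabilizer forgets $\alpha$. Its kernel consists of the pairs $(\C,\alpha)$ with $\alpha\in\Aut_\C(\M)$. Such a pair is trivial if and only if $\alpha$ is induced by a bimodule autoequivalence of $\C$, that is, by an invertible central object. If an invertible bimodule fixes the class of $\hM$, then so does its inverse, and both underlie 1-cells by Proposition \ref{prop:lf}. The two composites of these 1-cells have the form $(\C,\alpha)$, so the 1-cells are invertible. This gives surjectivity.
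\end{proof}

\section{The tameness condition and finite tensor categories}\label{sec:tame}

\subsection{Proof of Theorem \ref{thm:tame}(1)}

Let $\hN=\hD_A$ and $\sB={}_A\hD_A$. A cocontinuous monoidal functor $\D^*_\N\to\C^*_\M$ makes $\hM$ a right $\sB$-module. Consider the presentable right $\D$-module $\sS=\hM\bt_\sB{}_A\hD$. By (F2), there are equivalences of $\sB$-modules
\[
\sS_A\simeq\sS\bt_\D\hD_A\simeq\hM\bt_\sB\sB\simeq\hM .
\]
By Proposition \ref{prop:tensor}, it suffices to show that $\sS$ is a Grothendieck category.

For this we need two kinds of canonical morphisms to be invertible. They are $\operatorname{coim}f\to\operatorname{im}f$ for a morphism $f$, and $\colim\ker f_i\to\ker\colim f_i$ for a filtered system of morphisms $(f_i)$. Let $\Delta$ be a diagram of either kind, and let $\gamma(\Delta)$ be its canonical morphism. Invertibility of $\gamma(\Delta)$ passes to retracts of $\Delta$ and to images of $\Delta$ under functors preserving limits and colimits. The forgetful functor $U:\sS_A\to\sS$ is such a functor, and $\sS_A$ is a Grothendieck category.

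Let $J$ be the dual of a nonzero projective object of $\D$. It is injective in $\D$, hence in $\hD$ by Baer's criterion. So the monomorphism $J\to J\ot A$ splits, and $\Delta\ot J$ is a retract of $U(\Delta\ot J\ot A)$. Therefore $\gamma(\Delta\ot J)$ is invertible. As $-\ot J$ has both adjoints, this morphism is isomorphic to $\gamma(\Delta)\ot J$. Every $V\in\D$ is a quotient of $J\ot{}^*J\ot V$, so $\one$ is the cokernel of a morphism $J\ot V_1\to J\ot V_0$. Both morphisms $\gamma(\Delta)\ot J\ot V_i$ are invertible, and hence so is $\gamma(\Delta)$.\qed

\subsection{Proof of Corollary \ref{cor:finite}}

A finite module category over a finite tensor category $\D$ has the form $\N=\D_A$ for an algebra $A\in\D$ \cite[Theorem 2.24]{DSPS}. Then $\D^*_\N$ is the ind-completion of the usual dual, which is ${}_A\D_A$ with the product reversed. A right exact monoidal functor between usual duals extends to a cocontinuous monoidal functor, uniquely up to isomorphism. The extension is tame by Theorem \ref{thm:tame}(1).

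Let $(\So,\alpha)$ be a 1-cell from $(\C,\M)$ to $(\D,\N)$. The forgetful functor $U:\hM\simeq\hS_A\to\hS$ has the right adjoint $X\mapsto X\ot A^*$. This adjoint is exact and cocontinuous, and it is faithful because $A^*\to\one$ is an epimorphism. So $U$ takes a projective generator of $\M$ to a compact projective generator of $\hS$, and $\So$ is finite. The action of ${}_A\D_A$ preserves $\So_A\simeq\M$, which is the usual relative tensor product $\So\bt_\D\N$. Hence $\K(\So,\alpha)$ restricts to a right exact monoidal functor between the usual duals.

Suppose in addition that $\D$ and $\M$ are semisimple. Then $\one\to A$ splits. So a short exact sequence in $\So$ is a retract of its image under $U(-\ot A)$, and this image splits because $\So_A\simeq\M$ is semisimple. Thus $\So$ is semisimple.\qed

\subsection{Proof of Theorem \ref{thm:tame}(2)}

Let $\mathfrak g=kt\ltimes\mathfrak n$ be the Lie algebra with abelian ideal $\mathfrak n=k[z]$ and bracket $[t,f]=zf$. Let $H=U(\mathfrak g)$, let $A=k[t]\subset H$, and let $\pi:H\to A$ be the Hopf algebra projection that kills $\mathfrak n$. Let $\D$ be the tensor category of finite dimensional right $H$-comodules. Since $H$ is free over $A$, \cite[Theorem 1]{Tak} gives $\hD_A\simeq\Comod(H/Ht)$. So $\hD_A=\hN$ for a nonzero module category $\N$. As $\hV$ is symmetric, it is enough to construct a cocontinuous monoidal functor $F:{}_A\hD_A\to\hV$ that violates (T2).

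For $Y\in{}_A\hD_A$ with coaction $\rho$, put
\[
Y_0=\{y\in Y:(\id\ot\pi)\rho(y)=y\ot1\}.
\]
By the fundamental theorem of Hopf modules, $Y\cong Y_0\ot A$. Hence $Y\mapsto Y_0$ is cocontinuous and monoidal, with $(Y\ot_AY')_0=Y_0\ot Y_0'$. The space $H_0$ is the symmetric algebra $S(\mathfrak n)$, and coassociativity and cocommutativity give $\rho(Y_0)\subset Y_0\ot S(\mathfrak n)$. Let
\[
\delta:Y_0\to Y_0\ot\mathfrak n=Y_0[z]
\]
be the component of $\rho$ of degree one. On $Y_0\ot Y_0'$ it is $\delta\ot\id+\id\ot\delta$. The operator $\partial y=ty-yt$ satisfies $\rho\partial=(\partial\ot\id+\id\ot\operatorname{ad}t)\rho$. So $\partial$ preserves $Y_0$, and
\begin{equation}\label{eq:weyl}
\delta\partial=(\partial+z)\delta .
\end{equation}

Define $F(Y)$ as the quotient of $Y_0$ by the span of the coefficients of the polynomials $\delta y$, for $y\in Y_0$. This functor is cocontinuous and $F(A)=k$. There are natural surjections $F(Y\ot_AY')\to F(Y)\ot F(Y')$, compatible with associativity and units. To see that they are injective, let $b$ be a bilinear form on $Y_0\times Y_0'$ such that
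\[
b(\delta y,y')+b(y,\delta y')=0\quad\text{in }k[z],\qquad\text{for all }y,y'.
\]
We must show that each summand vanishes. Replace $y$ by $\partial^jy$, multiply by $u^j/j!$ for a formal variable $u$, and sum over $j$. By \eqref{eq:weyl} we obtain
\[
e^{uz}P+Q=0,\qquad P=b(e^{u\partial}\delta y,y'),\quad Q=b(e^{u\partial}y,\delta y').
\]
Here $P$ and $Q$ are polynomials in $z$ with coefficients in $k[[u]]$. Differentiating $d$ times in $z$, with $d>\deg_zQ$, gives $(\frac{d}{dz}+u)^dP=0$. This operator multiplies the leading coefficient of $P$ by $u^d$, so $P=0$. Setting $u=0$ gives $b(\delta y,y')=0$, as required. Thus $F$ is monoidal.

The inclusion $A\to H$ is a morphism in ${}_A\hD_A$. The maps $x\to x\ot_AH$, for $x\in\hD_A$, are injective, since $\pi$ splits them linearly. On the other hand, $\delta f=1\ot f$ for $f\in\mathfrak n\subset H_0$, so the class of the unit of $H$ is zero in $F(H)$. Hence $k=F(A)\to F(H)$ is the zero map, and (T2) fails.\qed

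\subsection{Two further examples}

The first example shows that Theorem \ref{thm:main} fails if the duals are formed without ind-completion. The second shows that the approximation property cannot be dropped from Theorem \ref{thm:general}.

\begin{example}\label{ex:small}
Let $G$ be an infinite finitely generated simple group, let $\D=\vect_G$ and let $\N=\vect$. The module endofunctors of $\N$ are the finite dimensional representations of $G$. They are all trivial, since finitely generated linear groups are residually finite. So the uncompleted dual is $\vect$, and its identity functor has no nontrivial monoidal automorphism. But the 1-cell $(\vect,\vect)\to(\vect_G,\vect)$ given by $\So=\vect_G$ has pairwise distinct automorphisms in $\Cor$, given by left multiplication by the elements of $G$.
\end{example}

\begin{example}
Let $R$ be the algebra of locally constant $k$-valued functions on the Cantor set. Let $\mathsf Q$ be the quotient of $\operatorname{Mod}(R)$ by the localizing subcategory generated by the simple modules $k_x$. It is nonzero, since $R$ has no simple submodule. A cocontinuous functor $\mathsf Q\to\hV$ is induced by $-\ot_RY$ for a module $Y$ all of whose stalks $k_x\ot_RY$ vanish, so it is zero.

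Take $\D=\vect$ and $\sN=\hV\oplus\mathsf Q$. Every cocontinuous endofunctor of $\sN$ preserves $\mathsf Q$. Hence $\End(\sN)$ acts on the quotient $\hV$, and this action is tame. If $\hV$ were equivalent to $\sS\bt\sN=\sS\oplus(\sS\bt\mathsf Q)$, its indecomposability would force $\sS\simeq\hV$ and then $\mathsf Q=0$. So this tame module does not come from a $\D$-module.
\end{example}

\begin{thebibliography}{99}

\bibitem{BCJ} M.~Brandenburg, A.~Chirvasitu and T.~Johnson-Freyd. Reflexivity and dualizability in categorified linear algebra. \emph{Theory Appl. Categ.}, 30:808--835, 2015.

\bibitem{BJS} A.~Brochier, D.~Jordan and N.~Snyder. On dualizability of braided tensor categories. \emph{Compos. Math.}, 157:435--483, 2021.

\bibitem{BV} A.~Brugui\`eres and A.~Virelizier. Quantum double of Hopf monads and categorical centers. \emph{Trans. Amer. Math. Soc.}, 364:1225--1279, 2012.

\bibitem{DaS} B.~Day and R.~Street. Centres of monoidal categories of functors. \emph{Contemp. Math.}, 431:187--202, 2007.

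\bibitem{DS} T.~D. D\'ecoppet and M.~Stroi\'nski. Finite pre-tensor categories that are Morita equivalent to finite tensor categories. arXiv:2604.10753.

\bibitem{DSPS} C.~Douglas, C.~Schommer-Pries and N.~Snyder. The balanced tensor product of module categories. \emph{Kyoto J. Math.}, 59:167--179, 2019.

\bibitem{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik. \emph{Tensor categories}. Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem{EO} P.~Etingof and V.~Ostrik. Finite tensor categories. \emph{Mosc. Math. J.}, 4:627--654, 2004.

\bibitem{Gab} P.~Gabriel. Des cat\'egories ab\'eliennes. \emph{Bull. Soc. Math. France}, 90:323--448, 1962.

\bibitem{GP} C.~Galindo and J.~Y. Plavnik. Tensor functors between Morita duals of fusion categories. arXiv:1407.2783.

\bibitem{JFS} T.~Johnson-Freyd and C.~Scheimbauer. (Op)lax natural transformations, twisted quantum field theories, and ``even higher'' Morita categories. \emph{Adv. Math.}, 307:147--223, 2017.

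\bibitem{Kuhn} N.~Kuhn. Generic representations of the finite general linear groups and the Steenrod algebra. I. \emph{Amer. J. Math.}, 116:327--360, 1994.

\bibitem{LF} I.~L\'opez Franco. Tensor products of finitely cocomplete and abelian categories. \emph{J. Algebra}, 396:207--219, 2013.

\bibitem{LRS} W.~Lowen, J.~Ramos Gonz\'alez and B.~Shoikhet. On the tensor product of linear sites and Grothendieck categories. arXiv:1607.03608.

\bibitem{LuT} J.~Lurie. Tannaka duality for geometric stacks. arXiv:math/0412266.

\bibitem{HA} J.~Lurie. \emph{Higher algebra}. Book manuscript, 2017.

\bibitem{SAG} J.~Lurie. \emph{Spectral algebraic geometry}. Book manuscript, 2018.

\bibitem{St} G.~Stefanich. Tannaka duality and 1-affineness. arXiv:2311.04515.

\bibitem{SZ} M.~Stroi\'nski and T.~Zorman. Reconstruction of module categories in the infinite and non-rigid settings. arXiv:2409.00793.

\bibitem{Tak} M.~Takeuchi. Relative Hopf modules---equivalences and freeness criteria. \emph{J. Algebra}, 60:452--471, 1979.

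\end{thebibliography}
\end{document}
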